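\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eS}{\mathsf{S}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\eN}{\mathsf{N}}
\newcommand{\eW}{\mathsf{W}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The higher-genus five-vertex model}
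\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct and solve five-vertex models attached to real curves of arbitrary genus $g$, with weights periodic in the position and in the height. We compute the surface tension and show that it has trivial potential and exactly $g$ gas phases. In every genus we also obtain ordinary staggered models with these properties, in which some weights are zero; this answers a question of Kenyon and Prause. For strictly positive staggered weights we show that the Bethe Ansatz holds only in the genus-zero and free-fermion cases.
\end{abstract}

\section{Introduction}

A configuration of the \emph{five-vertex model} is a family of vertex-disjoint paths in $\Z^2$ whose steps go north or west. Its \emph{height function} lives on the faces and goes up by one whenever a path is crossed towards the north or east. \emph{Path $i$} is the one separating heights $i-1$ and $i$. Average height gradients $(s,t)$ lie in the triangle $\N=\{s,t\ge0,\ s+t\le1\}$.

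Write $\eS,\eE,\eN,\eW$ for the four edges at a vertex. An empty vertex has weight $1$. An occupied vertex has weight $b_1,b_2,c_1$ or $c_2$ when its path uses $\eS\eN$, $\eE\eW$, $\eS\eW$ or $\eE\eN$, respectively. The interaction is measured by $r^2=c_1c_2/(b_1b_2)$, and $r\equiv1$ is the free-fermion case, a dimer model. We call the weights \emph{staggered} if they are periodic in $\Z^2$ and the same for all paths.

With constant weights the model was studied by Noh and Kim \cite{NK} and solved by de Gier, Kenyon and Watson \cite{dGKW}. Kenyon and Prause \cite{KP2} extended the solution to \emph{genus-zero} staggered weights, for which $r=\alpha_x\beta_y$ is either below $1$ everywhere or above $1$ everywhere. Their main theorem computes the surface tension and shows that it has \emph{trivial potential} in the sense of \cite{KP1}. These models have no gas phases. Question 2 of \cite{KP2} asks for a natural model of higher genus, and specifically for staggered weights which have both gas phases and trivial potential. Periodic dimer models have both properties \cite{KOS}, and are described by real curves of higher genus \cite{KO,Fock,BCT,BBS}. To our knowledge, the later work on the interacting model, such as \cite{KP3,BP,dGKWZ}, stays in genus zero.

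In this paper we solve the model in every genus. The idea is to let the weights depend periodically on the label of the path, as well as on the vertex.

\paragraph{The higher-genus five-vertex model.}
Let $\Sigma$ be an M-curve of genus $g$: a compact Riemann surface with an antiholomorphic involution which fixes $g+1$ circles, the \emph{outer oval} $O_0$ and the \emph{inner ovals} $O_1,\dots,O_g$. Orient $O_0$ and fix $o\in O_0$, so that $O_0\setminus\{o\}$ is an ordered interval. In this interval take four $m$-periodic sequences $(A_j),(B_j),(P_j),(Q_j)$. Put $\bA=A_0+\dots+A_{m-1}$, and define the divisors $\bB,\bP,\bQ$ likewise. We require
\be\label{data}
A_j<P_k<B_l,\quad A_j<Q_k<B_l\quad\text{for all }j,k,l,\qquad \bA\sim\bB\sim\bP\sim\bQ,
\ee
where $\sim$ is linear equivalence. The $P$'s and $Q$'s may be shuffled in any way. These data, together with a point on each inner oval, determine positive weights for path $i$ at the vertex $(x,y)$, which are $m$-periodic in $x$, $y$ and $i$ (Section \ref{se:weights}). The model of \cite{KP2} is the case $g=0$ with constant sequences $P_j$ and $Q_j$. Every genus occurs already with weights that depend on $i$ only through its parity.

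We compute the surface tension $\sigma$ for all such data (Theorem \ref{main}). The liquid slopes are parameterized by one half of $\Sigma$, and there
\[\sqrt{\det H_\sigma}=\theta^2/\pi\]
for an explicit harmonic function $\theta$. Each inner oval gives one gas phase. This contains both cases of \cite[Theorem 3.2]{KP2}, and it includes models in which $r<1$ and $r>1$ both occur. The proof does not use the formulas of \cite{dGKW}, on which \cite{KP2} is based.

We then return to staggered weights. For every $g$ we obtain a staggered model with $g$ gas phases, trivial potential and nonconstant Hessian determinant (Theorem \ref{stag}). Some of its weights vanish. This cannot be avoided within the Bethe Ansatz: strictly positive staggered weights which satisfy it are either free-fermionic or of genus zero (Theorem \ref{rigid}). We do not decide whether trivial potential can hold for strictly positive staggered weights without the Bethe Ansatz.

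Several ingredients are borrowed. Determinantal Bethe vectors are familiar from the exclusion process and the five-vertex model \cite{Sch,GM,RS,MS,dGKWZ}. Our weights come from Baker--Akhiezer functions, as Fock's dimer weights do \cite{Fock,BCT}, and consecutive paths are related by a discrete Laplace transformation \cite{ND}. For dimers, formulas for $\sigma$ in terms of abelian integrals appear in \cite{Kr,BCT,BBS}. The main new step is a proof that the Bethe vector is positive, which works in every genus and for either sign of the interaction.

\section{Background}

\subsection{Surface tension}

Identify the faces with $\Z^2$ and let $D(p)=\max(0,p_1,p_2)$. An integer-valued function on a set of faces extends to a height function if and only if
\be\label{lip}h(q)-h(p)\le D(q-p)\ee
on that set. The extension $q\mapsto\min_p(h(p)+D(q-p))$ inherits any periodicity. If $v\in\N$ is at distance $\eps$ from $\partial\N$, then $D(p)\ge v\cdot p+\eps|p|$.

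Suppose that the weights are positive and $m$-periodic in $x,y,i$. A \emph{torus} is a lattice $\Gamma\subset m\Z^2$ together with a slope $v\in\N$ such that $v\cdot\Gamma\subset m\Z$. Consider the height functions satisfying $h(p+\gamma)=h(p)+v\cdot\gamma$ for $\gamma\in\Gamma$, modulo additive constants in $m\Z$. Let $Z(\Gamma,v)$ be their total weight, computed in a fundamental domain. The next lemma is a variant of the standard gluing argument \cite{CKP}.

\begin{lemma}\label{limit}
For $v_0\in\mathring\N$ the limit
\[\sigma(v_0)=-\lim\frac{\log Z(\Gamma,v)}{|\Z^2/\Gamma|}\]
exists as $v\to v_0$ and the length of the shortest vector of $\Gamma$ tends to infinity. The function $\sigma$ is bounded, continuous and convex.
\end{lemma}

\begin{proof}
The quotient is bounded, since the weights are bounded above and below. Fix a small $\delta>0$ and a torus with $|v-v_0|<\delta^2$. Tile the plane by a reduced fundamental parallelogram, whose perimeter $\ell$ is small compared with its area. There are $e^{O(\ell)}$ choices for the heights near its sides, and we fix the most likely one. The tiles can now be filled independently, each with total weight at least $Z(\Gamma,v)e^{-O(\ell)}$. Every filling is within $O_\Gamma(1)$ of $v\cdot p$.

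Take a much larger torus $(\Gamma',v')$ with $|v'-v_0|<\delta^2$, and an intermediate scale $L$. Cover all but a fraction $O(\delta)$ of this torus by squares of side $L$ at mutual distance at least $\delta L$. Put any filling of the tiles in each square, shifted by a multiple of $m$ so as to be within $O(\delta^2L)$ of $v'\cdot p$. For small $\delta$, condition (\ref{lip}) holds between different squares, so every choice extends to the torus. Hence the quotient for $(\Gamma',v')$ is at least the quotient for $(\Gamma,v)$ minus $O(\delta)+O(\ell/|\Z^2/\Gamma|)$. This proves that the limit exists, and continuity follows by a diagonal argument.

For rational slopes $v_1,v_2$, repeat the construction with $v'\cdot p$ replaced by a continuous function whose gradient is $v_1$ and $v_2$ on alternate strips of equal width. This gives midpoint convexity.
\end{proof}

Being bounded and convex, the \emph{surface tension} $\sigma$ extends continuously to $\N$. Its Legendre dual is the \emph{free energy}. A \emph{gas phase} is a slope in $\mathring\N$ at which the subdifferential of $\sigma$ has nonempty interior. It corresponds to a bounded facet of the free energy, that is, to a hole in the amoeba.

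\subsection{Trivial potential}

Where $\sigma$ is smooth with positive definite Hessian $H_\sigma$, the Hessian is a Riemannian metric on the space of slopes. A conformal coordinate for this metric is called \emph{intrinsic}. Following \cite{KP1}, we say that $\sigma$ has \emph{trivial potential} if $(\det H_\sigma)^{1/4}$ is harmonic in the intrinsic coordinate. For periodic dimer models $\det H_\sigma$ is constant \cite{KOS}.

\subsection{Weights from an M-curve}\label{se:weights}

Fix a divisor $\bD$ consisting of one point on each inner oval. The divisors $d$ and $\Delta$ below are supported on $O_0\setminus\{o\}$.

\begin{lemma}\label{BA}
a) If $\deg d=0$, there is a unique real meromorphic function $\psi_d$ with $\Div\psi_d\ge d-\bD$ and $\psi_d(o)=1$. Along $O_0$ its divisor is exactly $d$.

b) If $\deg\Delta=-1$ and $C_1<C_2<C_3$, then $\psi_{\Delta+C_2}$ is a convex combination of $\psi_{\Delta+C_1}$ and $\psi_{\Delta+C_3}$ with positive coefficients.
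\end{lemma}

\begin{proof}
Let $L(d)$ be the space of real meromorphic functions with divisor at least $d-\bD$. By Riemann--Roch, $\dim L(d)\ge1-\deg d$. A real function has an even number of zeros and poles on each oval. So for $0\ne\phi\in L(d)$ the effective divisor $\Div\phi-d+\bD$ has a point on every inner oval. If $\deg d=0$ it has degree $g$, and therefore no further points. This gives a).

It follows that $\dim L(\Delta)=2$, and that $\psi_{\Delta+C}\in L(\Delta)$ depends continuously and injectively on $C$. Thus $C\mapsto\psi_{\Delta+C}$ is a strictly monotone map into the line $\{\phi\in L(\Delta):\phi(o)=1\}$.
\end{proof}

With the usual convention for sums with a negative upper limit, put
\[d(x,y,i)=\sum_{j=0}^{x-1}A_j-\sum_{j=0}^{y-1}B_j+\sum_{j=0}^{i-x-1}P_j-\sum_{j=0}^{i-y-1}Q_j,\qquad\psi(x,y,i)=\psi_{d(x,y,i)}.\]
For path $i$ we attach functions to the four edges at $(x,y)$. With $\Delta=d(x,y,i)-B_y$ they are
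\begin{align*}
\psi_\eS&=\psi(x,y,i)=\psi_{\Delta+B_y},&\psi_\eN&=\psi(x,y+1,i)=\psi_{\Delta+Q_{i-y-1}},\\
\psi_\eE&=\psi(x+1,y+1,i+1)=\psi_{\Delta+A_x},&\psi_\eW&=\psi(x,y+1,i+1)=\psi_{\Delta+P_{i-x}}.
\end{align*}
The two endpoints of an edge assign the same function to it. The \emph{weights} of path $i$ at $(x,y)$ are defined by
\be\label{lin}\psi_\eN=b_1\psi_\eS+c_2\psi_\eE,\qquad\psi_\eW=c_1\psi_\eS+b_2\psi_\eE.\ee
By Lemma \ref{BA} they are positive, and $r<1$ exactly when $P_{i-x}<Q_{i-y-1}$. They depend on $\Delta$ only through its linear equivalence class, so by (\ref{data}) they are $m$-periodic in $x,y,i$. What makes the model solvable is that $\psi_\eW$ for path $i$ equals $\psi_\eN$ for path $i+1$.

\paragraph{Genus zero.}
Let $\Sigma$ be the sphere with coordinate $u$. Take $P_j=0$, $Q_j=\infty$, $A_x=-\alpha_x^2$, $B_y=-\beta_y^{-2}$, and $o$ between the $A$'s and the $B$'s. After division by the weight of the empty vertex, the weights of \cite{KP2} are $b_1=b_2=1/|1-r^2|$ and $c_1=c_2=r/|1-r^2|$, where $r=\alpha_x\beta_y$. If $\eps$ is the sign of $1-r^2$, then with these weights (\ref{lin}) is solved by
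\[(\psi_\eS,\psi_\eE,\psi_\eN,\psi_\eW)=\kappa_{x,y}\Big(\eps(1+\beta_y^2u),\ -\eps\frac{\beta_y}{\alpha_x}(u+\alpha_x^2),\ 1,\ -\frac{\beta_y}{\alpha_x}u\Big).\]
Matching the values on common edges prescribes $\kappa_{x+1,y}/\kappa_{x,y}$ in terms of $x$ alone and $\kappa_{x,y+1}/\kappa_{x,y}$ in terms of $y$ alone, so these solutions glue. Dividing by the values at $u=o$, which are positive, is a gauge transformation to our weights. The two surface tensions therefore differ by an affine function.

\paragraph{Higher genus.}
Condition (\ref{data}) can be met with the help of the following fact.

\begin{lemma}\label{torsion}
Let $I\subset O_0$ be an open arc and $\bC$ a divisor of positive degree on $O_0$. Some positive multiple of $\bC$ is linearly equivalent to an effective divisor supported in $I$.
\end{lemma}

\begin{proof}
Let $K=k\deg\bC\ge g$ with $k\ge1$. The map $(R_1,\dots,R_K)\mapsto\sum R_j-k\bC$ sends $I^K$ into the identity component of the real Jacobian, a torus of dimension $g$. It is a submersion at some point, because no nonzero holomorphic differential vanishes on $I$. Its image thus contains a torsion point, and we multiply by the order of that point.
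\end{proof}

For example, let $\Pi$ be twice the Chebyshev polynomial of degree $g+1$. Then
\be\label{hyper}\mathsf y^2=\Pi(\mathsf x)^2-1\ee
is an M-curve of genus $g$. Let $O_0$ be the oval through the two points at infinity. It contains two branch points $P,Q$, and $2P\sim2Q$. Take $P_j=P$ and $Q_j=Q$. Choose the $A$'s and $B$'s by Lemma \ref{torsion}, and repeat them up to a common even period. The resulting weights depend only on $x$, $y$ and the parity of $i$.

\subsection{Slit maps}

Let $\Sigma^+$ be the component of the complement of the ovals which lies to the left of $O_0$. It is a planar domain bounded by all the ovals. Suppose that $\phi$ is a real meromorphic function with divisor on $O_0$ and $\phi(o)=1$. Its argument is constant on each inner oval, so $\log\phi$ has a single-valued branch on $\Sigma^+$ which vanishes at $o$. A real linear combination $\Phi$ of such branches is said to be of \emph{logarithmic type}.

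The function $\Im\Phi$ is bounded. It is constant on each inner oval and on each arc of $O_0$ between singular points. It drops by $\kappa\pi$ at a singularity of the form $\kappa\log\tau$, where $\tau$ is a local coordinate. Shrink each inner oval to a point, so that $\Sigma^+$ becomes a disc. If $\Phi$ is not constant, $\Im\Phi$ has no local extremum at these points: otherwise Hopf's lemma would make $\Re\Phi$ strictly monotone around an oval. So the maximum principle holds on the disc.

Part a) of the next lemma is the classical slit mapping, and b) is the Rad\'o--Kneser argument.

\begin{lemma}\label{slit}
Let $\Phi$ be nonconstant and of logarithmic type.

a) Suppose that the singularities with $\kappa>0$ and those with $\kappa<0$ lie on two disjoint arcs. Then $\Phi$ maps $\Sigma^+$ conformally onto a horizontal strip with finitely many horizontal slits.

b) Let $H$ be $\Im\Phi$ plus a constant. Suppose that the positive and the negative boundary values of $H$ on $O_0$ lie on two disjoint arcs. Then $dH\neq0$ at every zero of $H$ in $\Sigma^+$.
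\end{lemma}

\begin{proof}
a) Remove small half-discs around the singularities. With finitely many exceptions, a horizontal line between the extreme values of $\Im\Phi$ is crossed just twice by the image of the outer boundary. One crossing is far to the left and the other far to the right. The inner ovals map to horizontal segments. By the argument principle each point of such a line has exactly one preimage. Since $\Phi$ is open, it is injective.

b) At a critical zero, $H$ has at least four sectors of alternating sign. By the maximum principle each sector is joined, by a path on which $H$ keeps its sign, to an arc of $O_0$ with that sign. The paths from two positive sectors, together with the arc containing the positive boundary values, contain a Jordan curve. This curve separates two of the negative sectors, and $H\ge0$ on it. But both negative sectors are joined to the complementary arc without meeting the curve, a contradiction.
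\end{proof}

\section{Transfer matrices}

\subsection{Slopes}

Let $\xi,\eta,\zeta$ be the functions of logarithmic type for which $e^{m\xi},e^{m\eta},e^{m\zeta}$ have divisors $\bP-\bA$, $\bB-\bQ$, $\bP-\bQ$. Increasing $x$, $y$ or $i$ by $m$ multiplies $\psi(x,y,i)$ by $e^{-m\xi}$, $e^{-m\eta}$ or $e^{m\zeta}$, respectively. Define
\be\label{st}\theta=\pi+\Im\zeta,\qquad s=\frac{\Im\xi}\theta,\qquad t=\frac{\Im\eta}\theta.\ee
On an arc of $O_0$ which is preceded by fractions $a,b,p,q$ of the $A$'s, $B$'s, $P$'s and $Q$'s, we have
\be\label{bdry}(\Im\xi,\Im\eta,\theta)=\pi(a-p,\ q-b,\ 1-p+q).\ee
Hence $\Im\xi$, $\Im\eta$ and $\theta-\Im\xi-\Im\eta$ are nonnegative on $O_0$, and positive on $\Sigma^+$ and the inner ovals. Thus $(s,t)$ maps $\Sigma^+$ into $\mathring\N$. On successive arcs of $O_0$, it moves monotonically once around $\partial\N$. It goes from $(0,0)$ to $(1,0)$ along the $A$'s, to $(0,1)$ along the $P$'s and $Q$'s, and back along the $B$'s.

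One case is special. If $P_j<Q_k$ for all $j,k$, which we call the \emph{small $r$ case}, the three functions in (\ref{bdry}) vanish on the arc $J$ between the $P$'s and the $Q$'s. By Hopf's lemma, $(s,t)$ then extends continuously to $J$, with values
\be\label{curve}(s,t)=\Big(\frac{d\xi}{d\zeta},\frac{d\eta}{d\zeta}\Big)\in\mathring\N.\ee
Comparing residues at the ends of $J$ shows that this curve joins $(1,0)$ to $(0,1)$. Let $\N'$ be the part of $\mathring\N$ strictly below it. In all other cases $\theta\ge\pi/m$, and we put $\N'=\mathring\N$.

For $s_0\in(0,1)$ let $\Phi=\xi-s_0\zeta$. By Lemma \ref{slit}a, $\Phi$ maps $\Sigma^+$ onto the strip $0<\Im\Phi<\pi$ with slits. The $A$'s go to $+\infty$, and the $P$'s and $Q$'s go to $-\infty$. The lower edge contains the images of $o$ and the $B$'s. The functions $\Im\eta$ and $\Im\zeta$ are constant on each slit, and
\be\label{G}G:=\Im\Phi-\pi s_0=\theta\,(s-s_0).\ee

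\begin{proposition}\label{slopes}
The inner ovals are mapped by $(s,t)$ to $g$ distinct points of $\N'$, and $\Sigma^+$ is mapped diffeomorphically onto the rest of $\N'$.
\end{proposition}

\begin{proof}
Suppose that the Jacobian vanishes at $u$. Then some nonconstant affine function $\ell$ has $\ell(s,t)=0$ and $d\ell(s,t)=0$ at $u$. The function $H=\theta\,\ell(s,t)$ is a linear combination of $\Im\xi,\Im\eta,\theta$. The boundary slopes go once around a convex polygon, so Lemma \ref{slit}b applies to $H$ and gives a contradiction. The Jacobian therefore has a constant nonzero sign.

By (\ref{G}) the set $\{s=s_0\}$ is the horizontal line $\Im\Phi=\pi s_0$ in the slit strip. It consists of intervals separated by slits which come from inner ovals. On all these intervals $t$ is strictly monotone in the same direction, and $t$ is constant on each separating slit. At the right end of the line we approach the closed arc spanned by the $A$'s, so $t\to0$.

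At the left end we approach the closed arc spanned by the $P$'s and $Q$'s. There $\theta-\Im\xi-\Im\eta$ vanishes continuously. So $t\to1-s_0$, except in the small $r$ case. In that case $\Phi(J)$ is a half-infinite slit at height $\pi s_0$, and the line ends at its tip. The tip is the only point of $J$ where $d\xi/d\zeta=s_0$. Thus (\ref{curve}) is a graph over $s$, and $t$ tends to its value at $s_0$.
\end{proof}

\subsection{Bethe vectors}

Let $0<n<N$ be multiples of $2m$, and take $s_0=n/N$. The meromorphic function $z=e^{-N\Phi}$ has degree $N$ and divisor $\frac Nm\bA-\bC$, where $\bC=\frac{N-n}m\bP+\frac nm\bQ$. It is positive at the $B$'s, and
\[\psi(x+N,y,i+n)=z\,\psi(x,y,i).\]

A \emph{state} is an increasing sequence of integers $\vec x=(x_i)_{i\in\Z}$ with $x_{i+n}=x_i+N$. It records the column in which path $i$ enters a row. The transfer matrix $T_y(\vec x,\vec x')$ of row $y$ vanishes unless $x_i'\le x_i<x_{i+1}'$ for all $i$. In that case it is the product of the weights collected in the row by paths $1,\dots,n$. Because $n<N$, any state $\vec x'\le\vec x$ can be reached from $\vec x$ by moving one path (and its translates) one step at a time.

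\begin{lemma}\label{bethe}
Let $z(u_1)=\dots=z(u_n)=c<0$, where no $u_j$ lies in $\bD$. Put $\Psi_y(\vec x)=\det[\psi(x_i,y,i)(u_j)]_{i,j=1}^n$. Then
\[\sum_{\vec x}\Psi_y(\vec x)\,T_y(\vec x,\vec x')=\Big(1+\frac{|c|}{z(B_y)}\Big)\Psi_{y+1}(\vec x').\]
\end{lemma}

\begin{proof}
The sum can be performed separately in each row of the determinant. Let $\phi_i=\psi(x_i',y+1,i)$, and let $W_i(x)$ be the weight of path $i$ when it enters at $x$ and leaves at $x_i'$. Iterating (\ref{lin}) from column $x_i'$ to column $x_{i+1}'-1$ gives
\[\sum_{x=x_i'}^{x_{i+1}'-1}W_i(x)\,\psi(x,y,i)=\phi_i-\kappa_i\phi_{i+1}\]
with constants $\kappa_i$. Indeed, the function on the east edge of the last vertex is $\phi_{i+1}$. Since $\phi_{n+1}=z\phi_1$, the new determinant is $(1-c\prod_{i=1}^n\kappa_i)\Psi_{y+1}(\vec x')$.

At $B_y$ all the $\phi_i$ have the same order, and the left side has higher order. So $\kappa_i=(\phi_i/\phi_{i+1})(B_y)$, and $\prod\kappa_i=1/z(B_y)$.
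\end{proof}

\subsection{Positivity}

We now choose the roots $u_j$ so that $\Psi_0$ is positive. By Lemma \ref{torsion} there are points $R_1,\dots,R_K$, after all the $A$'s and before all the $P$'s and $Q$'s, such that $N$ divides $K$ and $\sum R_k\sim\frac KN\bC$. Let $w$ be the function with divisor $\sum R_k-\frac KN\bC$ and $w(o)=1$.

\begin{lemma}\label{order}
On each set $\{\Re\Phi=\text{const}\}\subset\Sigma^+$, the modulus $|w|$ is a strictly decreasing function of $\Im\Phi$. For all but finitely many $c$, the equation $z=c$ has $N$ solutions with distinct values of $w$.
\end{lemma}

\begin{proof}
Consider a nontrivial real combination of $\Phi$ and $\log w$. Its singularities form three consecutive groups (the $A$'s, the $R$'s and the points of $\bC$), with one sign in each group. By Lemma \ref{slit}a it is injective. Hence
\[\frac{\log w(u)-\log w(u')}{\Phi(u)-\Phi(u')}\]
is never real for $u\ne u'$ in $\Sigma^+$. The set of such pairs is connected, so the imaginary part has a fixed sign. This gives strict monotonicity, also across slits. The direction is decreasing because $w$ vanishes at $R_1$, which lies on the upper edge of the strip.

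In particular $(|z|,|w|)$ is injective on $\Sigma^+$. If $z(u)$ is not real, no other point of $\Sigma$ can then have the same values of $z$ and $w$ as $u$. So $(z,w)$ is birational onto its image, and is injective off a finite set.
\end{proof}

\begin{proposition}\label{pos}
For $c<0$ outside a countable set, let $u_1,\dots,u_n$ be the $n$ solutions of $z=c$ at which $|w|$ is largest. Then the numbers $\Psi_0(\vec x)$ are all nonzero and have the same argument.
\end{proposition}

\begin{proof}
We exclude the exceptional $c$ of Lemma \ref{order}, and the values of $z$ at the zeros and poles of the functions $\psi(x,0,i)$.

By a \emph{cut} we mean a sequence of degree-zero divisors with $d_{x+1}-d_x=A_x-C_x$, where $C_x$ is $N$-periodic and $C_0+\dots+C_{N-1}=\bC$. Given a cut, the divisors $d_x'=d_x-C_x+R_1$ form another cut, with $C_x$ replaced by $C_{x+1}$. Since $A_x<R_1<C_x$, Lemma \ref{BA}b with $\Delta=d_x-C_x$ gives
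\be\label{step}\psi_{d_x'}=\lambda_x\psi_{d_x}+(1-\lambda_x)\psi_{d_{x+1}},\qquad0<\lambda_x=\lambda_{x+N}<1.\ee
Repeating this with $R_2,\dots,R_K$ leads to the cut $d_x+\Div w$.

Let $U$ be the product of these $K$ bidiagonal operators, acting on the $N$-dimensional space of sequences with $\phi_{x+N}=c\,\phi_x$. For each solution $u$ of $z=c$, the sequence $(\psi_{d_x}(u))_x$ is an eigenvector of $U$ with eigenvalue $w(u)$, provided it is finite and nonzero. The eigenvalues are distinct, so we then have a basis of eigenvectors.

As coordinates on the $n$th exterior power use the minors with rows $x_1<\dots<x_n<x_1+N$. Replacing $x_1$ by $x_1+N$ and reordering multiplies a minor by $(-1)^{n-1}c>0$. Each operator (\ref{step}) thus acts by a nonnegative matrix, which allows each index to stay or to advance to a free neighbouring site. So $\bigwedge^nU$ is primitive. By the Perron--Frobenius theorem it has a simple dominant eigenvalue with a positive eigenvector, as in the Gantmacher--Krein theory of oscillatory matrices. This eigenvalue must be the product of the $n$ values $w(u)$ of largest modulus. Hence $\{u_1,\dots,u_n\}$ is well defined, and all the ordered minors of $[\psi_{d_x}(u_j)]$ are nonzero and have the same argument.

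Given a state $\vec x$, put $d_x=d(x,0,i)$ for $x_i\le x<x_{i+1}$. Over one period, the steps of this sequence use $N-n$ consecutive $P$'s and $n$ consecutive $Q$'s, so it is a cut. The proviso above holds by the choice of $c$, and $\Psi_0(\vec x)$ is one of the ordered minors of this cut. If two states differ by one step of one path, their cuts differ in only one column modulo $N$. Since $n<N$, they have a minor in common. The argument of $\Psi_0(\vec x)$ is therefore the same for all states.
\end{proof}

\subsection{Free energy}

Define real functions $X,Y,F$ on $\Sigma^+$, vanishing at $o$, by
\be\label{XYF}
\begin{aligned}
\pi\,dX&=\theta\,d\Re\eta-\Im\eta\,d\Re\zeta,\\
\pi\,dY&=\Im\xi\,d\Re\zeta-\theta\,d\Re\xi,\\
\pi\,dF&=\Im\xi\,d\Re\eta-\Im\eta\,d\Re\xi.
\end{aligned}
\ee
These forms are closed by the Cauchy--Riemann equations. They have no periods, because the imaginary parts are constant on the inner ovals. Note that $dF=s\,dX+t\,dY$.

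\begin{proposition}\label{formula}
On $\Sigma^+$ we have $\sigma(s,t)=sX+tY-F$ and $\nabla\sigma(s,t)=(X,Y)$.
\end{proposition}

\begin{proof}
The second identity follows from the first by differentiation. By continuity it suffices to prove the first at points $u_*$ for which $s_0=s(u_*)$ is rational. We let $N\to\infty$ with $n/N=s_0$.

\emph{The leading eigenvalue.} Give each horizontal edge an extra weight $e^{Y'}$. The product of the transfer matrices of rows $0,\dots,m-1$ acts on the states modulo the relabelling $x_i\mapsto x_{i+m}$. This gives a primitive matrix $\mathbf T$ of size $m\binom Nn$. Write its leading eigenvalue as $e^{mNf_N(Y')}$. The function $f_N$ is $1$-Lipschitz.

Take $c$ and $u_j$ as in Proposition \ref{pos}. The relabelling multiplies $\Psi_0$ by $|c|^m\prod_je^{-m\zeta(u_j)}$, which must be positive, and it increases $\sum_{i=1}^nx_i$ by $mN$. So $\Psi_0(\vec x)e^{-Y_N\sum x_i}$ is invariant under relabelling, where
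\[Y_N=\frac1N\log|c|-\frac1N\sum_j\Re\zeta(u_j).\]
Here $\Re\zeta$ and $\Re\eta$ are extended to $\Sigma$ by symmetry. By Lemma \ref{bethe} this vector is, up to a phase, a positive left eigenvector of $\mathbf T$ for $Y'=Y_N$. Therefore
\[f_N(Y_N)=\frac1{mN}\sum_{y=0}^{m-1}\log\Big(1+\frac{|c|}{z(B_y)}\Big)-\frac1N\sum_j\Re\eta(u_j).\]

\emph{Asymptotics.} Let $\rho=\Re\Phi(u_*)$. Assume for now that the line $\Re\Phi=\rho$ avoids the points $\Phi(B_y)$ and the tips of the slits. Choose $c=-e^{-N\rho_N}$ with $\rho_N\to\rho$. Apart from a bounded number on the ovals, the solutions of $z=c$ are the points $\Phi=\rho_N+\sqrt{-1}\,\pi(2k-1)/N$ of the slit strip and their conjugates. By Lemma \ref{order}, the $u_j$ are those with $k\le n/2$, up to a bounded number of exceptions. They fill out the vertical segment $I$ from $\rho$ to $\Phi(u_*)=\rho+\sqrt{-1}\,\pi s_0$. Near this line $\Re\zeta$ and $\Re\eta$ are bounded, and continuous off the slits. Hence
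\begin{align*}
Y_N&\to-\rho-\frac1\pi\int_I\Re\zeta\,d\Im\Phi=-\rho-\frac1\pi\Im\int_o^{u_*}\zeta\,d\Phi,\\
f_N(Y_N)&\to\frac1m\sum_y\big(\Phi(B_y)-\rho\big)_+-\frac1\pi\int_I\Re\eta\,d\Im\Phi=-\frac1\pi\Im\int_o^{u_*}\eta\,d\Phi.
\end{align*}
To see the two equalities, integrate along the lower edge from $0$ to $\rho$ and then up $I$, making a detour along each slit and around its tip. The detours contribute nothing, because $\Im\zeta$ and $\Im\eta$ are constant on them. On the lower edge $\Im\zeta=0$ and $\Im\eta=\frac\pi m\#\{0\le y<m:\Phi(B_y)>\Phi\}$.

On the other hand, with $G$ as in (\ref{G}), the definitions (\ref{XYF}) can be rewritten as
\begin{align*}
\pi\,dY&=-\pi\,d\Re\Phi-\Im(\zeta\,d\Phi)+d(G\Re\zeta),\\
\pi\,d(F-s_0X)&=-\Im(\eta\,d\Phi)+d(G\Re\eta).
\end{align*}
The products $G\Re\zeta$ and $G\Re\eta$ vanish at $o$ and at $u_*$. So $Y_N\to Y(u_*)$ and $f_N(Y_N)\to(F-s_0X)(u_*)$.

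Along the line $s=s_0$ we have $dY=-\frac\theta\pi d\Re\Phi\ne0$ and $d(F-s_0X)=t\,dY$. Since the $f_N$ are uniformly Lipschitz, we may now drop the assumption on $\rho$. We conclude that $f_N$ converges near $Y_*=Y(u_*)$ to a function $f$ with
\[f(Y_*)=(F-s_0X)(u_*),\qquad f'(Y_*)=t(u_*).\]

\emph{Legendre transform.} For $M\in m\Z$ and $\Gamma=N\Z\oplus M\Z$,
\[\operatorname{tr}\mathbf T^{M/m}=\sum_{t'}e^{NMt'Y'}Z(\Gamma,(s_0,t')),\]
a sum of at most $M+1$ terms. Choose $M\ge N$ so large that this trace equals $e^{NM(f_N(Y_*)+o(1))}$ at $Y'=Y_*$. Let $t'=t_N$ give the largest term. Then
\[\frac1{NM}\log Z(\Gamma,(s_0,t_N))=f(Y_*)-t_NY_*+o(1).\]
For every $Y'$ the trace is at most $m2^Ne^{NMf_N(Y')}$. So any limit point $t_\infty$ of $t_N$ satisfies $f(Y')\ge f(Y_*)+t_\infty(Y'-Y_*)$ for $Y'$ near $Y_*$. This forces $t_N\to t(u_*)$, and Lemma \ref{limit} gives $\sigma(s_0,t(u_*))=t(u_*)Y_*-f(Y_*)$.
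\end{proof}

\subsection{Hessian determinant}

Let $u$ be a local holomorphic coordinate on $\Sigma^+$. From (\ref{st}) and (\ref{XYF}) we get $2\pi X_u=\theta(\eta_u-t\zeta_u)$ and $2\sqrt{-1}\,\theta\,t_u=\eta_u-t\zeta_u$, with similar formulas for $Y$ and $s$. Thus
\[X_u=\sqrt{-1}\,\frac{\theta^2}\pi\,t_u,\qquad Y_u=-\sqrt{-1}\,\frac{\theta^2}\pi\,s_u.\]
It follows that $dX\wedge dY=\pi^{-2}\theta^4\,ds\wedge dt$. So $\det H_\sigma=\theta^4/\pi^2$, and by convexity $H_\sigma$ is positive definite. The coefficient of $du^2$ in the Hessian metric $dX\,ds+dY\,dt$ is $X_us_u+Y_ut_u=0$. Hence $u$ is an intrinsic coordinate.

\subsection{Phase diagram}

\paragraph{Gas phases.}
On an inner oval $\theta,s,t$ are constant, and the values of $(X,Y)$ are subgradients of $\sigma$ at $(s,t)$. Along the oval,
\[\pi\,dX=\theta\,d(\eta-t\zeta),\qquad\pi\,dY=-\theta\,d(\xi-s\zeta).\]
If these subgradients were collinear, a nontrivial combination of $\xi-s\zeta$ and $\eta-t\zeta$ would be constant on the oval, and so everywhere. The singularities at the $A$'s and $B$'s rule this out. Thus each inner oval gives a gas phase.

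\paragraph{Coexistence.}
In the small $r$ case the forms (\ref{XYF}) vanish along $J$. So $X,Y,F$ take constant values $X_0,Y_0,F_0$ there. The affine function $sX_0+tY_0-F_0$ then supports $\sigma$ at each point of the curve (\ref{curve}). By convexity it equals $\sigma$ on the convex hull of the curve, which contains the whole region between the curve and the line $s+t=1$. The gradient of $\sigma$ is continuous across the curve.

\paragraph{Boundary slopes.}
Approach one of the $A$'s along rays in a local coordinate $\tau$. The limits of $(s,t)$ fill the segment between the slopes of the two adjacent arcs. Here $\eta,\zeta$ are regular and $\Im\eta=O(|\tau|)$. So $dX$ and $dF$ are bounded and $tY\to0$, which shows that $\sigma$ is affine on the segment. The $B$'s are treated symmetrically.

Outside the small $r$ case we must also consider the $P$'s and $Q$'s. There $\zeta-\xi-\eta$ is regular and $\theta-\Im\xi-\Im\eta=O(|\tau|)$. Now $d(X-F)$ and $d(Y-F)$ are bounded and $(1-s-t)F\to0$. The same conclusion follows from $\sigma=s(X-F)+t(Y-F)-(1-s-t)F$.

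\subsection{Surface tension}

Altogether we have proved the following.

\begin{theorem}\label{main}
Consider the five-vertex model on an M-curve of genus $g$, with any data satisfying (\ref{data}). Define $\theta,s,t$ by (\ref{st}) and $X,Y,F$ by (\ref{XYF}).

a) The map $(s,t)$ is a diffeomorphism from $\Sigma^+$ onto $\N'$ with $g$ points removed. On this set $\sigma$ is strictly convex, the complex structure of $\Sigma^+$ is the intrinsic one, and
\[\sigma=sX+tY-F,\qquad\nabla\sigma=(X,Y),\qquad\sqrt{\det H_\sigma}=\frac{\theta^2}\pi.\]
In particular $\sigma$ has trivial potential.

b) The $g$ removed points are gas phases, and there are no others.

c) We have $\N'=\mathring\N$ unless $P_j<Q_k$ for all $j,k$. In that case $\sigma$ is affine between the curve (\ref{curve}) and the line $s+t=1$. In all cases $\sigma$ is piecewise linear on $\partial\N$, with breaks only at the slopes given by (\ref{bdry}).
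\end{theorem}

\begin{rmk}
For the genus-zero data of Section \ref{se:weights}, written in terms of $u$ in the upper half plane, we get $\theta=\arg u$ if $r<1$ and $\theta=2\pi-\arg u$ if $r>1$. This recovers \cite[Theorem 3.2]{KP2}. In any genus, exchanging the $P$'s with the $Q$'s replaces $\theta$ by $2\pi-\theta$, and the shuffled orders interpolate between the two cases.
\end{rmk}

\section{Staggered weights}

\subsection{Gas phases in every genus}

For special curves the dependence on the height can be sheared away. A shear of this kind relates the four-vertex model to lozenge tilings in \cite[Section 4]{KP3}.

\begin{theorem}\label{stag}
For every $g\ge1$ there is a five-vertex model with nonnegative staggered weights whose surface tension has exactly $g$ gas phases, and is smooth and strictly convex with trivial potential at all other interior points of its slope polygon. Its Hessian determinant is not constant, so it is not the surface tension of a periodic dimer model.
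\end{theorem}

\begin{proof}
On the curve (\ref{hyper}) let $A,Q$ be the two points at infinity, and let $P$ be a branch point on $O_0$. The functions $\mathsf x-\mathsf x(P)$ and $\Pi(\mathsf x)+\mathsf y$ show that
\[2P\sim A+Q,\qquad(g+1)(A-Q)\sim0.\]
So $A-P$ and $P-Q$ are torsion. Take the constant sequences $A,P,Q$, place $o$ so that $A<Q<P$, and choose the $B$'s by Lemma \ref{torsion}. Then (\ref{data}) holds for a suitable $m$, and $\N'=\mathring\N$. The divisor $d(x-1,y,i+1)-d(x,y,i)=2P-A-Q$ is principal, so the weights depend only on $(x+i,y)$.

Translate path $i$ by $(i,0)$. The weights are now the same for all paths. Write $e(x,y)$ and $e'(x,y)$ for the vertical and the horizontal edge leaving $(x,y)$. On tori with $s>0$, the translated configurations are exactly the disjoint path families obeying one extra rule:
\be\label{rule}e(x,y)\text{ and }e(x+1,y+1)\text{ are never both occupied.}\ee

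We enforce this rule on a finer copy of $\Z^2$, with vertices $(k,l)$. If $l+\lfloor k/2\rfloor$ is odd, set $b_1=b_2=0$ and $c_1=c_2=1$, so that a path must turn. If $l+\lfloor k/2\rfloor$ and $k$ are both even, set $b_1=b_2=1$ and $c_1=c_2=0$, so that a path must go straight. The remaining vertices are
\[V(x,y)=(2x-2y+1,\ 3y-x),\qquad(x,y)\in\Z^2.\]
A path leaving $V=V(x,y)$ follows a forced route:
\begin{itemize}
\item going west, it visits $V+(-1,0)$ and $V+(-2,0)$, and enters $V(x-1,y)$ from the south;
\item going north, it visits $V+(0,1)$, $V+(-1,1)$, $V+(-1,2)$ and $V+(-1,3)$, and enters $V(x,y+1)$ from the east.
\end{itemize}
These routes represent $e'(x,y)$ and $e(x,y)$. At $V(x,y)$ we give each transition between routes the weight of the corresponding transition between edges.

Every vertex other than the $V$'s lies on two routes. The four intermediate vertices of the route of $e(x,y)$ are shared, in order, with the routes of
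\[e'(x+2,y+1),\quad e(x-1,y-1),\quad e'(x+1,y+1),\quad e(x+1,y+1),\]
and this accounts for all shared vertices. The second and fourth exclusions are the rule (\ref{rule}). The third holds automatically, since both edges end at $(x,y+1)$. The first follows from the third and fourth, since a path using $e'(x+2,y+1)$ continues along $e'(x+1,y+1)$ or $e(x+1,y+1)$.

We thus have a weight-preserving bijection with the configurations of a staggered five-vertex model. It transforms the periods of a torus by the linear map $(x,y,h)\mapsto(2x+2h-2y,\ 3y-x-h,\ h)$. By Lemma \ref{limit} the new slopes and surface tension are
\[(\tilde s,\tilde t)=\frac{(3s+t,\ 2s+2t)}{4(1+s)},\qquad\tilde\sigma(\tilde s,\tilde t)=\frac{\sigma(s,t)}{4(1+s)}.\]
This projective change preserves gas phases, and multiplies the Hessian metric by $1/(4(1+s))$. Its Jacobian is $1/(4(1+s)^3)$, so $\det H_{\tilde\sigma}=(1+s)^4\det H_\sigma$. By Theorem \ref{main},
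\[\sqrt{\det H_{\tilde\sigma}}=\frac1\pi(\theta+\Im\xi)^2.\]
The function $\theta+\Im\xi$ is harmonic, and by (\ref{bdry}) it is not constant.
\end{proof}

\subsection{Positive weights}

Now take strictly positive staggered weights. A \emph{Bloch solution} is a function $\psi$ on the edges which satisfies (\ref{lin}) at every vertex and is an eigenfunction of the period translations. The Bethe Ansatz for two paths, the left one on an edge $e$ and the right one on an edge $e'$, is the amplitude $\psi(e)\psi'(e')-\lambda\psi'(e)\psi(e')$. Two paths cannot leave the same vertex, so the Ansatz requires
\be\label{contact}\psi_\eW\psi'_\eN=\lambda\,\psi'_\eW\psi_\eN\quad\text{at every vertex.}\ee
This holds for the genus-zero solutions of Section \ref{se:weights}. It also holds, with $\lambda=1$, when $r\equiv1$.

\begin{theorem}\label{rigid}
Suppose that strictly positive staggered weights have three pairwise non-proportional positive Bloch solutions, every two of which satisfy (\ref{contact}) for some constant $\lambda$. Then either $r\equiv1$, or the weights are those of \cite{KP2} up to gauge and magnetic field.
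\end{theorem}

\begin{proof}
Gauge by one of the solutions, so that it becomes the constant $1$. Then $b_1+c_2=c_1+b_2=1$, and $\delta=b_1b_2-c_1c_2=b_1-c_1$. Each of the three solutions satisfies $\psi_\eW=f\psi_\eN$ for a constant $f$. Write $\phi(x,y)$ for the value of $\psi_\eN$ at $(x,y)$.

Suppose first that the three values of $f$ are distinct. Then $\delta\ne0$ at every vertex, since otherwise $\psi_\eW=\psi_\eN$ there. Put $\tau=f-1$, $\mu=-c_2/\delta$ and $\nu=b_1/\delta$. Inverting (\ref{lin}) gives
\[\phi(x,y-1)=(1+\mu_{x,y}\tau)\,\phi(x,y),\qquad f\phi(x+1,y)=(1+\nu_{x,y}\tau)\,\phi(x,y).\]
Computing $\phi(x+1,y-1)$ in two ways, we find
\[(1+\mu_{x,y}\tau)(1+\nu_{x,y-1}\tau)=(1+\nu_{x,y}\tau)(1+\mu_{x+1,y}\tau).\]
This holds for three values of $\tau$, hence identically. Since $\mu_{x,y}\nu_{x,y}<0$, it follows that $\mu$ depends only on $y$ and $\nu$ only on $x$. The numbers $1-1/\nu_x=c_1/b_1$ and $1-1/\mu_y=b_2/c_2$ are positive and lie on opposite sides of $1$. Call them $\alpha_x^2$ and $\beta_y^{-2}$. The weights are determined by $\mu$ and $\nu$, and they are those of Section \ref{se:weights} on the sphere, with $u=-f$ and $o=-1$.

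If two values of $f$ coincide, we gauge by one of those two solutions. The other becomes a nonconstant positive Bloch solution with $\psi_\eW=\psi_\eN$. Then
\[\phi(x,y)=b_1\phi(x,y-1)+c_2\phi(x+1,y),\qquad\delta_{x,y}\,\chi(x,y)=0,\]
where $\chi(x,y)=\phi(x+1,y)-\phi(x,y-1)$. It suffices to show that $\chi$ never vanishes.

The recursion for $\phi$ takes one diagonal $x-y=\text{const}$ to the next, and it preserves monotonicity. Over one period it acts by a positive matrix on the sequences which have the same multiplier as $\phi$ along a diagonal. By the Perron--Frobenius theorem, $\phi$ on a diagonal is a limit of rescaled iterates of a geometric sequence. So $\chi$ has one sign, and it is not identically zero because $\phi$ is not constant. Finally,
\[\chi(x,y+1)=b_1(x,y)\,\chi(x,y)+c_2(x+1,y+1)\,\chi(x+1,y+1).\]
Thus $\chi$ has no zeros on all sufficiently late diagonals, and by periodicity it has none at all. Hence $\delta\equiv0$, that is, $r\equiv1$.
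\end{proof}

\section{Open questions}

\begin{question}
Does trivial potential force condition (\ref{contact})? If it does, then by Theorem \ref{rigid} dimer models are the only strictly positive staggered five-vertex models having both gas phases and trivial potential.
\end{question}

\begin{question}
Consider positive weights which are periodic in $x,y,i$, have $r\ne1$ everywhere, and are solvable by the Bethe Ansatz. Do they all come from an M-curve as in Section \ref{se:weights}?
\end{question}

\begin{question}
We have identified the gas phases through the surface tension. Do the corresponding Gibbs measures have exponentially decaying correlations, as they do for dimers?
\end{question}

\begin{thebibliography}{99}
\bibitem{BBS} A. I. Bobenko, N. Bobenko and Yu. B. Suris, Dimers and M-curves, arXiv:2402.08798.
\bibitem{BCT} C. Boutillier, D. Cimasoni and B. de Tili\`ere, Minimal bipartite dimers and higher genus Harnack curves, arXiv:2112.12622.
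\bibitem{BP} I. N. Burenev and A. G. Pronko, Thermodynamics of the five-vertex model with scalar-product boundary conditions, arXiv:2312.17565.
\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, A variational principle for domino tilings, J. Amer. Math. Soc. 14 (2001), 297--346.
\bibitem{Fock} V. V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.
\bibitem{dGKW} J. de Gier, R. Kenyon and S. S. Watson, Limit shapes for the asymmetric five vertex model, Comm. Math. Phys. 385 (2021), 793--836.
\bibitem{dGKWZ} J. de Gier, R. Kenyon, M. Wheeler and Y. Zhou, The five vertex model on a rectangle, arXiv:2606.22004.
\bibitem{GM} O. Golinelli and K. Mallick, Spectral degeneracies in the totally asymmetric exclusion process, arXiv:cond-mat/0412462.
\bibitem{KO} R. Kenyon and A. Okounkov, Planar dimers and Harnack curves, Duke Math. J. 131 (2006), 499--524.
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, Ann. of Math. 163 (2006), 1019--1056.
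\bibitem{KP1} R. Kenyon and I. Prause, Gradient variational problems in $\mathbb R^2$, Duke Math. J. 171 (2022); arXiv:2006.01219.
\bibitem{KP2} R. Kenyon and I. Prause, The genus-zero five-vertex model, Probab. Math. Phys. 3 (2022), 707--729.
\bibitem{KP3} R. Kenyon and I. Prause, Limit shapes from harmonicity: dominos and the five vertex model, arXiv:2310.06429.
\bibitem{Kr} I. Krichever, Amoebas, Ronkin function and Monge--Amp\`ere measures of algebraic curves with marked points, Amer. Math. Soc. Transl. Ser. 2, vol. 234 (2014).
\bibitem{MS} K. Motegi and K. Sakai, Vertex models, TASEP and Grothendieck polynomials, arXiv:1305.3030.
\bibitem{NK} J. D. Noh and D. Kim, Interacting domain walls and the five-vertex model, Phys. Rev. E 49 (1994).
\bibitem{ND} S. P. Novikov and I. A. Dynnikov, Discrete spectral symmetries of low-dimensional differential operators and difference operators on regular lattices and two-dimensional manifolds, Russian Math. Surveys 52 (1997).
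\bibitem{RS} A. R\'akos and G. M. Sch\"utz, Bethe ansatz and current distribution for the TASEP with particle-dependent hopping rates, arXiv:cond-mat/0506525.
\bibitem{Sch} G. M. Sch\"utz, Exact solution of the master equation for the asymmetric exclusion process, J. Stat. Phys. 88 (1997), 427--445.
\end{thebibliography}
\end{document}
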